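# Defining Rational Series with First-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted automaton over the rationals computes a function from words to numbers, called a rational series. We study a question of Droste and Gastin: given such an automaton, decide whether its series can be defined in weighted first-order logic. We prove that this is decidable over $\mathbb Q$ and over every number field, for the full logic and for its two standard fragments. The same proof decides whether a weighted automaton is equivalent to a polynomially ambiguous one, and whether it is equivalent to a finitely ambiguous one. We do not assume that the transition matrices are invertible.

The main step extracts a finite monoid from the infinite matrix monoid of the automaton, by merging its subgroups. We show that this finite monoid is optimal for these questions, which then reduce to linear algebra.

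## 1. Introduction

This paper deals with membership problems for weighted automata. The input is an automaton with weights in a number field $K$, for instance $\mathbb Q$. We ask whether its series is also computed by an automaton of a simpler kind, with weights in $K$. Two restrictions are of interest. The first limits the *ambiguity*, that is, the number of accepting runs on a word. The second is *aperiodicity*, which forbids the control states to count modulo an integer.

For languages, such questions are answered by inspecting a finite object, the syntactic monoid. For series, the canonical object is the minimal linear representation, and the monoid that it generates is usually infinite. Minimization also relies on cancellations, which hide the structure of the runs. As a result, there is no evident bound on the size of the automaton that we are looking for.

**Weighted first-order logic.** A regular language is first-order definable exactly when its syntactic monoid is aperiodic [Sch65, MP71]. Droste and Gastin [DG19] gave a quantitative counterpart: weighted first-order logic defines exactly the series of aperiodic, polynomially ambiguous automata. Their theorem translates between two formalisms, but it does not tell whether a given series belongs to the class. They asked whether this can be decided, noting that the answer may depend on the weights.

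**Contributions and main ideas.** We answer this question for number fields. Our method comes from the algorithm of Place and Zeitoun [PZ16] for first-order separation, which builds on work of Henckell [Hen88] and Wilke [Wil99]. That algorithm merges the elements of a subgroup, because first-order logic cannot distinguish them. An induction then shows that nothing else needs to be merged: either all letters act bijectively and one is inside a group, or some letter decreases an *index*. The outcome is a first-order partition that is *optimal* for the input.

We carry this out for matrices, taking a dimension as the index. Merging subgroups turns any finitely generated matrix monoid into a finite aperiodic monoid. This monoid is optimal: if a series computed by the matrices is a product of first-order definable weights, then these weights can be read off the monoid. We obtain the following results.

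- Definability in weighted first-order logic is decidable, and so is definability in its two fragments with restricted sums.
- Polynomial ambiguity and finite ambiguity of a rational series are decidable. For this, we merge only the cosets of suitable subgroups of finite index. The rest of the proof is unchanged.
- In both settings, a series is polynomially ambiguous if and only if the trace of its minimal representation is finitely ambiguous.

**Related work.** Bell and Smertnig characterized the unambiguous series over a field [BS21] and proved that this property is decidable [BS23]. See [BLR24, JMP24] for complexity bounds. Finite and polynomial ambiguity have been studied over one-letter alphabets [BFLM20, Kos23]. The closest work is that of Puch and Smertnig [PS24], who treat automata with *invertible* transition matrices and relate ambiguity to triangular and diagonal forms of matrix groups. Our criterion has the same flavor. To our knowledge, the case of arbitrary matrices was open.

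On the logical side, Colcombet, Douéneau-Tabot and Lopez [CDL23] decide whether an integer series of polynomial growth is a linear combination of functions that count first-order definable tuples. That logic has no product quantifier. First-order definability is also decidable for rational word functions [FGL19]. We know of no earlier algorithm for the logic of [DG19] over a field.

Two further ideas are borrowed. The telescoping product in Lemma 4.1 follows the bimachine construction of [RS91]. The finiteness proof in Section 5 is close in spirit to the solution of the Burnside problem for matrix semigroups [MZ75].

**Paper outline.** Sections 2 and 3 introduce automata and logic, and state the main theorem. Section 4 presents the algorithm. Section 5 constructs the optimal monoid. Sections 6 and 7 prove that the test performed by the algorithm is sound and complete.

## 2. Preliminaries

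We fix a finite alphabet $A$ and a number field $K$. The empty word is written $\varepsilon$.

**Monoids.** A finite monoid $M$ is *aperiodic* if $m^n=m^{n+1}$ for all $m$ and all large $n$. We write $m\le_J m'$ when $m\in Mm'M$. We use two standard facts about an idempotent $e$. If $e\le_J eme$, then $eme$ lies in the maximal subgroup at $e$. If $e$ lies in the minimal ideal of a finite semigroup $S$, then $eSe$ is a group.

**Series and automata.** A *series* is a map $f:A^*\to K$. Its *shifts* are the series $w\mapsto f(pwq)$ for $p,q\in A^*$. The *Cauchy product* of $f$ and $g$ is $w\mapsto\sum_{w=uv}f(u)g(v)$.

A *weighted automaton* is a nondeterministic automaton whose transitions, initial states and final states carry nonzero weights in $K$. It maps a word to the sum, over its accepting runs, of the product of their weights. Such series are called *rational*.

The automaton is *unambiguous*, *finitely ambiguous* or *polynomially ambiguous* if the number of accepting runs on $w$ is bounded by $1$, by a constant, or by a polynomial in $|w|$, respectively. It is *aperiodic* if the monoid of relations that words induce on its states is aperiodic. We assume that every state lies on some accepting run.

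**Fact 2.1.**
1. *An automaton is polynomially ambiguous if and only if no state carries two distinct cycles with the same label.*
2. *A polynomially ambiguous automaton is aperiodic if and only if every cycle labeled $x^n$ is the $n$-fold repetition of a cycle labeled $x$.*

*Proof.* Item 1 is classical [WS91]. For Item 2, assume aperiodicity and let $c$ be a cycle labeled $x^n$. For large $m$, the same state carries a cycle $c'$ labeled $x^{nm+1}$. By Item 1, $c^{nm+1}=c'^{\,n}$. The sequence of $x$-segments of this cycle has the coprime periods $n$ and $nm+1$, so it is constant.

Conversely, under the stated condition, every run labeled by a large power of $x$ contains a cycle labeled $x$. This cycle can be repeated or removed. ∎

**Representations.** A *representation* is a morphism $\mu:A^*\to K^{d\times d}$. A *coefficient* of $\mu$ is a series $w\mapsto\varphi(\mu(w))$, where $\varphi$ is a linear form. The series of an automaton is a coefficient of the representation given by its transition matrices.

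We use the following facts [BR11]. Equality of rational series is decidable. A rational series $f$ has a computable *minimal* representation, which is a subquotient of the representation of every automaton for $f$. Its coefficients are exactly the linear combinations of shifts of $f$.

In a suitable basis, a representation is block triangular with irreducible diagonal blocks. These blocks are its *constituents*. By the Jordan–Hölder theorem, they are unique up to order and isomorphism.

**Fact 2.2.**
1. *If $\rho$ is irreducible, the shifts of any nonzero coefficient of $\rho$ span all coefficients of $\rho$.*
2. *Every coefficient of a constituent of $\mu$ is a linear combination of shifts of the series $\operatorname{tr}\mu$.*

*Proof.* In the algebra spanned by a representation, the elements annihilated by all shifts of a coefficient form a two-sided ideal. In Item 1 the algebra is simple, so this ideal is zero. In Item 2 the ideal is the radical, by Dickson's criterion in characteristic zero, and constituents vanish on the radical. ∎

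**Subgroups.** A *subgroup* is a set of matrices that forms a group under multiplication. Its identity may be any idempotent matrix. Matrices lie in a common subgroup exactly when they share their image and their kernel, and these two spaces are complementary.

If $X$ lies in a subgroup, then the identity and the inverse of $X$ are linear combinations of positive powers of $X$. For any $X\in K^{d\times d}$, the powers $X^n$ with $n\ge d$ lie in a cyclic subgroup.

## 3. Weighted First-Order Logic and Ambiguity

**The logic.** Let $\phi$ range over first-order formulas with the order and the letter predicates, and let $r$ range over $K$. The logic wFO of [DG19] has the syntax

$$\Psi::=r\mid\phi\,?\,\Psi:\Psi,\qquad\qquad \Phi::=0\mid\textstyle\prod_x\Psi\mid\phi\,?\,\Phi:\Phi\mid\Phi+\Phi\mid\sum_x\Phi .$$

The construct $\phi\,?\,\cdot:\cdot$ is a conditional, and $x$ ranges over the positions of a nonempty word. The monadic second-order version of this logic defines all rational series [DG07, DG19].

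**Theorem 3.1** ([DG19]). *On nonempty words, the following are equally expressive:*
1. *wFO and aperiodic polynomially ambiguous automata;*
2. *wFO without $\sum_x$ and aperiodic finitely ambiguous automata;*
3. *wFO without $\sum_x$ and $+$, and aperiodic unambiguous automata.*

The automata of [DG19] follow slightly different conventions, which do not affect these classes. Initial and final weights can be moved to the first and last transitions. Transitions of weight zero can be erased, by Fact 2.1. The value at $\varepsilon$ can be set freely.

**Example 3.2.** Let $f_1$ be the indicator function of $(aa)^*$, let $f_2$ be that of $((aa)^*b)^*$, and let

$$f_3(a^{n_0}ba^{n_1}b\cdots ba^{n_k})=\prod_i(n_i+1).$$

The series $f_1$ is definable in wFO although its support is not star-free, since $f_1(a^n)=(1+(-1)^n)/2$. We shall see that $f_2$ is not definable, although it is unambiguous, and that $f_3$ is not even polynomially ambiguous.

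We can now state our result.

**Theorem 3.3.** *Given a weighted automaton over $K$ computing a series $f$, one can decide each of the following properties.*
1. *The series $f$ is definable in wFO. The same holds for each of the two fragments of Theorem 3.1.*
2. *The series $f$ is computed by a polynomially ambiguous automaton over $K$. The same holds for finite ambiguity.*

*When the answer is positive, one can construct an automaton of the required kind.*

Section 4 derives the theorem from two propositions, which are proved in Sections 5 to 7.

## 4. Decision Algorithm

We treat two settings at once.

- In the **FO setting**, *definable* means first-order definable. An automaton is *admissible* if it is aperiodic, and an *admissible morphism* is a morphism from $A^*$ onto a finite aperiodic monoid.
- In the **MSO setting**, *definable* means definable in monadic second-order logic. All automata, and all morphisms onto finite monoids, are admissible.

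In both settings, the definable languages are those recognized by admissible morphisms. Finitely many admissible morphisms always have a common admissible refinement. Every statement below holds in each setting, unless we say otherwise.

### 4.1. Definitions

**Monomials.** Let $\alpha:A^*\to M$ be admissible. A series $s$ is an *$\alpha$-monomial* if, whenever $\alpha(u)=\alpha(u')$ and $\alpha(v)=\alpha(v')$, we have

$$s(u)=0\iff s(u')=0,\tag{Z}$$

$$s(uv)\,s(u'v')=s(uv')\,s(u'v).\tag{X}$$

A *monomial* is an $\alpha$-monomial for some admissible $\alpha$. Shifts and scalar multiples of $\alpha$-monomials are $\alpha$-monomials, and refining $\alpha$ preserves (Z) and (X). A series that agrees with some $\alpha$-monomial on each class $\alpha^{-1}(m)$ is itself an $\alpha$-monomial.

**Lemma 4.1.** *A series $s$ is an $\alpha$-monomial if and only if there are maps $c:M\to K$ and $\theta:M\times A\times M\to K^\times$ such that, for all $w=a_1\cdots a_n$,*

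$$s(w)=c(\alpha(w))\prod_{i=1}^n\theta\bigl(\alpha(a_1\cdots a_{i-1}),\,a_i,\,\alpha(a_{i+1}\cdots a_n)\bigr).\tag{1}$$

*Given $\alpha$ and a rational series $s$, this property is decidable.*

*Proof.* A series of the form (1) satisfies (Z). It satisfies (X) because, once $\alpha(u)$ and $\alpha(v)$ are fixed, $s(uv)$ is a function of $u$ times a function of $v$.

Conversely, choose words $r_m\in\alpha^{-1}(m)$, with $r_1=\varepsilon$. Set $c(m)=s(r_m)$ and

$$\theta(\sigma,a,\tau)=s(r_\sigma a r_\tau)\big/s(r_\sigma r_{\alpha(a)\tau}),$$

taking the value $1$ if the numerator or the denominator vanishes. If $s(w)=0$, then (1) holds by (Z). Otherwise, let $s_i=s(a_1\cdots a_i\,r_{\alpha(a_{i+1}\cdots a_n)})$. These numbers are nonzero by (Z), with $s_0=c(\alpha(w))$ and $s_n=s(w)$. By (X), the quotient $s_i/s_{i-1}$ is the $i$-th factor in (1). This proves the equivalence.

The right-hand side of (1) is computed by an automaton with states $M\times M$. Its transitions are

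$$(\sigma,\alpha(a)\tau)\xrightarrow{\ a\ }(\sigma\alpha(a),\tau)\quad\text{with weight }\theta(\sigma,a,\tau).$$

The states $(1,m)$ with $c(m)\neq0$ are initial with weight $c(m)$, and the states $(m,1)$ are final with weight $1$. To decide the property, compute $c$ and $\theta$ as above and compare this automaton with $s$. ∎

In logical terms, the monomials are the series $c(w)\prod_x\theta(w,x)$, where $c$ and $\theta$ are definable and take finitely many values, and $\theta$ never vanishes.

Our next lemma describes the effect of inserting an idempotent factor. A *character* of a semigroup is a morphism into $K^\times$. By Dedekind's lemma, distinct characters are linearly independent.

**Lemma 4.2.** *Let $s$ be an $\alpha$-monomial, let $e\in M$ be idempotent, and let $\sigma,\tau\in M$ satisfy $\sigma e=\sigma$ and $e\tau=\tau$. There is a character $\chi$ of $\alpha^{-1}(e)$ such that*

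$$s(utv)=s(uv)\,\chi(t)\qquad\text{whenever }\alpha(u)=\sigma,\ \alpha(t)=e,\ \alpha(v)=\tau .$$

*Moreover, $\chi$ extended by zero is an $\alpha$-monomial.*

*Proof.* Let $\chi(t)$ be the product of the factors of (1) that come from the positions of $t$ in $utv$. It depends only on $\sigma$, $t$ and $\tau$. It is multiplicative, and its extension by zero has the form (1). The remaining factors are those of $s(uv)$. ∎

**From automata to monomials.** Monomials describe all three levels of ambiguity. We begin with the first two.

**Lemma 4.3.** *A series is computed by an admissible unambiguous automaton if and only if it is a monomial. It is computed by an admissible finitely ambiguous automaton if and only if it is a finite sum of monomials.*

*Proof.* The automaton of Lemma 4.1 is unambiguous. If $M$ is aperiodic, then $\sigma\alpha(x)^n=\sigma$ and $\alpha(x)^n\tau=\tau$ imply $\sigma\alpha(x)=\sigma$ and $\alpha(x)\tau=\tau$. The automaton is then aperiodic by Fact 2.1.

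Conversely, take an admissible unambiguous automaton, and let $\alpha$ be the morphism onto its monoid of relations. Property (Z) is clear. In the accepting run on $uv$, the state reached after $u$ depends only on $\alpha(u)$ and $\alpha(v)$. This gives (X).

Sums correspond to disjoint unions of automata. Conversely, a finitely ambiguous automaton is equivalent to a finite union of unambiguous ones [KLMP04]. In the FO setting, these can be chosen aperiodic: by Theorem 3.1, it suffices to distribute the conditionals over $+$. ∎

**Proposition 4.4.** *Let $\mu$ be the minimal representation of $f$. The following are equivalent.*
1. *The series $f$ is computed by an admissible polynomially ambiguous automaton.*
2. *Every coefficient of every constituent of $\mu$ is a sum of monomials.*
3. *The series $\operatorname{tr}\mu$ is a sum of monomials.*

*Proof.* The trace of $\mu$ is the sum of the traces of its constituents. Together with Fact 2.2, this shows that Items 2 and 3 are equivalent.

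Assume Item 1. The representation of the automaton is block triangular, with one diagonal block for each strongly connected component. By Fact 2.1, each entry of such a block is computed by an admissible unambiguous automaton, and is therefore a monomial. Since $\mu$ is a subquotient of this representation, each of its constituents is a constituent of one of these blocks. Item 2 follows.

Assume Item 2, and put $\mu$ in block triangular form. Expand the product $\mu(a_1)\cdots\mu(a_n)$ according to the positions at which it changes blocks. This writes $f$ as a finite sum of Cauchy products. Each factor is a coefficient of a constituent or a multiple of the indicator of a letter. Hence $f$ is a sum of Cauchy products of monomials. Concatenations and disjoint unions of automata create no new cycles, so Item 1 follows from Lemma 4.3 and Fact 2.1. ∎

**Optimal morphisms.** The definition of a monomial quantifies over all admissible morphisms. We need to replace them by a single one. An admissible morphism $\alpha$ is *optimal for $\mu$* if every coefficient of $\mu$ that is a monomial is an $\alpha$-monomial.

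**Proposition 4.5.** *Given a representation $\mu$, one can compute a morphism that is optimal for $\mu$.*

### 4.2. An Algorithm for Sums of Monomials

Let $\mu$ be the minimal representation of a nonzero series $f$, of dimension $d$. Let $\alpha:A^*\to M$ be optimal for $\mu$, and put $k=2^d$. For each idempotent $e\in M$, let $T_e=\alpha^{-1}(e)$, and fix a word $z_e\in T_e^k$.

**Proposition 4.6.** *The series $f$ is a sum of monomials if and only if every idempotent $e\in M$ satisfies the following two conditions.*

- **(C1)** *The matrices $\mu(t)$, $t\in T_e$, are simultaneously triangularizable over $K$. Each diagonal entry, viewed as a function on $T_e$ and extended by zero, is an $\alpha$-monomial.*
- **(C2)** *The matrices $\mu(z_etz_e)$, $t\in T_e$, are simultaneously diagonalizable over $K$.*

We postpone the proofs of Propositions 4.5 and 4.6, and first derive the main theorem.

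*Proof of Theorem 3.3.* The zero series is trivial, so assume $f\ne0$. By Proposition 4.5 and Lemma 4.1, we can decide whether $f$ is a monomial.

We claim that (C1) and (C2) are decidable. The spans of the sets $\mu(\alpha^{-1}(m))$ form the least family of subspaces that contains the identity matrix at $m=1$ and is stable under right multiplication by letters. They can therefore be computed. This reduces both conditions to finitely many matrices.

Simultaneous triangular and diagonal forms over $K$ can be found by computing common eigenspaces, since there are only finitely many tuples of eigenvalues to try. Each diagonal entry is the restriction to $T_e$ of a computable coefficient of $\mu$. Its extension by zero is thus a rational series, to which Lemma 4.1 applies.

Hence we can decide whether a rational series is a sum of monomials. By Lemma 4.3, applying this test to $f$ settles finite ambiguity. By Proposition 4.4, applying it to $\operatorname{tr}\mu$, with its own minimal representation, settles polynomial ambiguity. The MSO setting gives Item 2. The FO setting gives Item 1, by Theorem 3.1.

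When the answer is positive, we enumerate the automata of the required kind until one computes $f$. ∎

### 4.3. Example 3.2, continued

For $f_1$, the matrix $\mu(a)$ exchanges two coordinates. In the FO setting, the construction of Section 5 merges all nonempty words. Since $f_1$ violates (Z) on $a^+$, it is not a monomial. However, $\mu(a)$ is diagonalizable, and the diagonal entries $a^n\mapsto1$ and $a^n\mapsto(-1)^n$ are monomials. Thus (C1) and (C2) hold.

The minimal representation of $f_3$ is

$$\mu(a)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\mu(b)=\begin{pmatrix}0&0\\1&1\end{pmatrix},$$

so $\operatorname{tr}\mu(a^nb)=n+1$. By Lemma 4.2, a sum of monomials evaluated at $a^{Nn}b$ is, for a suitable $N$ and all large $n$, a linear combination of geometric sequences. The sequence $Nn+1$ is not of this form. By Proposition 4.4, $f_3$ is not polynomially ambiguous.

The series $f_2$ is a special case of Proposition 7.3 below.

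## 5. Computing an Optimal Morphism

This section proves Proposition 4.5. Fix a representation $\mu$ of dimension $d\ge1$.

A matrix is *nondegenerate* if no quotient of two distinct nonzero eigenvalues is a root of unity. Two nonempty words $x,x'$ form a *basic pair* if:

- $\mu(x)$ and $\mu(x')$ lie in a common subgroup, and
- in the MSO setting only, the element $\mu(x)^{-1}\mu(x')$ of this subgroup is nondegenerate.

This relation is symmetric and decidable. Let $\equiv$ be the smallest congruence on $A^*$ that contains all basic pairs.

**Proposition 5.1.** *The congruence $\equiv$ has finite index. In the FO setting, its quotient is aperiodic.*

**Proposition 5.2.** *Let $s$ be a coefficient of $\mu$ that is a monomial. Then (Z) and (X) hold whenever $u\equiv u'$ and $v\equiv v'$.*

These two statements imply Proposition 4.5. The relation $\equiv$ is recursively enumerable. We may therefore search for an admissible morphism $\alpha:A^*\to M$ and words $(r_m)_{m\in M}$ such that $r_1=\varepsilon$ and

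$$r_ma\equiv r_{m\alpha(a)}\qquad\text{for all }m\in M,\ a\in A.$$

The search terminates, because the quotient by $\equiv$ is a solution by Proposition 5.1. For any solution, induction on $|w|$ gives $w\equiv r_{\alpha(w)}$. Thus $\alpha(u)=\alpha(u')$ implies $u\equiv u'$, and $\alpha$ is optimal by Proposition 5.2.

### 5.1. Finiteness

We start with words that lie in a group.

**Lemma 5.3.** *A set of nonempty words whose images lie in a finitely generated subgroup $G$ meets only finitely many classes of $\equiv$.*

*Proof.* In the FO setting, any two of these words form a basic pair. In the MSO setting, it suffices to find a subgroup $G_0$ of finite index in $G$ whose elements are all nondegenerate. Indeed, two words whose images lie in the same left coset of $G_0$ then form a basic pair.

We use Minkowski's classical argument. The group $G$ acts faithfully on the common image of its elements. View this image as a vector space over $\mathbb Q$, and fix a basis. Choose an odd prime $p$ that divides no denominator in the generators of $G$ or in their inverses. Let $G_0$ be the kernel of reduction modulo $p$.

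Let $O$ be the ring of algebraic numbers that are integral over $\mathbb Z_{(p)}$. The nonzero eigenvalues of an element of $G_0$ lie in $1+pO$, and so do their inverses. Hence their quotients lie in $1+pO$ as well.

If $1+pO$ contained a nontrivial root of unity, it would contain one of prime order $\ell$, say $\zeta$. But $(\zeta-1)/p$ has norm $\pm\ell/p^{\ell-1}$, which does not lie in $\mathbb Z_{(p)}$ since $p$ is odd. ∎

We now prove Proposition 5.1, following the induction of [PZ16, Section 6]. For a finite set $B$ of nonempty words, let $\mathcal S$ be the linear span of $\mu(B^+)$. We call $\dim\mathcal S$ the *index* of $B$. We show that $B^+$ meets finitely many classes, by induction on the index and then on $|B|$. The empty set is trivial.

**Special case: $|B|=1$.** Let $B=\{b\}$. The matrices $\mu(b^n)$ with $n\ge d$ lie in a cyclic subgroup, so Lemma 5.3 applies.

For larger sets, call $B$ *tame* if $\mu(b)\mathcal S=\mathcal S=\mathcal S\mu(b)$ for all $b\in B$.

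**Case 1: $B$ is tame.** Left and right multiplication by each $\mu(b)$ are bijections of $\mathcal S$. Fix $b\in B$, and choose $E\in\mathcal S$ with $\mu(b)E=\mu(b)$. For all $Y\in\mathcal S$ we have $\mu(b)EY=\mu(b)Y$, and hence $EY=Y$. By symmetry, $\mathcal S$ also has a right identity, which must equal $E$.

So $\mathcal S$ is a unital algebra in which every $\mu(b)$ is invertible. Thus $\mu(B^+)$ lies in a finitely generated subgroup, and Lemma 5.3 applies.

**Case 2: $B$ is not tame.** By symmetry, assume that $\mu(b)\mathcal S\subsetneq\mathcal S$ for some $b\in B$. Let $C=B\setminus\{b\}$.

The set $b^+$ meets finitely many classes by the special case. So does $C^+$, by induction, since $C$ is smaller than $B$ and its index is not larger. As $\equiv$ is a congruence, $b^+C^+$ meets finitely many classes. Choose a finite set $B'\subseteq b^+C^+$ of representatives.

The span of $\mu(B'^+)$ is contained in $\mu(b)\mathcal S$, so $B'$ has smaller index than $B$. By induction, $B'^+$ meets finitely many classes. Every word of $(b^+C^+)^+$ is congruent to a word of $B'^+$. We conclude with the equality $B^*=C^*(b^+C^+)^*b^*$.

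Taking $B=A$ shows that $\equiv$ has finite index. In the FO setting, $(x^d,x^{d+1})$ is a basic pair for every nonempty $x$, so the quotient is aperiodic. This proves Proposition 5.1.

### 5.2. Optimality

We turn to Proposition 5.2. The point is that no admissible morphism can distinguish the two words of a basic pair, up to linear combinations. The next lemma is used again in Section 7.

**Lemma 5.4.** *Let $T$ be a nonempty subsemigroup of $A^*$ such that $\mu(T)$ lies in a subgroup, and let $G$ be the group generated by $\mu(T)$. Let $\beta$ be admissible. There is an idempotent $e\in\beta(T)$ such that, with $T'=T\cap\beta^{-1}(e)$, the group $G'$ generated by $\mu(T')$ has finite index in $G$. In the FO setting, $G'=G$. Moreover, $G'$ is contained in the span of $\mu(T')$.*

*Proof.* Take an idempotent $e$ in the minimal ideal of $\beta(T)$, so that $H=e\beta(T)e$ is a group. Fix $x_0\in T'$. For each $h\in H$, fix $p_h\in T$ with $\beta(p_h)=h^{-1}$.

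Let $y\in T$ and $h=\beta(x_0yx_0)$. Then $x_0yx_0p_h\in T'$, and therefore $\mu(y)\in G'\mu(x_0p_h)^{-1}$. So there are at most $|H|$ cosets of the form $G'\mu(y)$ with $y\in T$.

Right multiplication by an element of $\mu(T)$ maps this finite set of cosets injectively into itself. The set is thus stable under $G$, and it contains all right cosets of $G'$. Hence the index is at most $|H|$, which is $1$ in the FO setting.

Finally, the span of $\mu(T')$ is an algebra that contains the inverses of the generators of $G'$. ∎

Let $s=\varphi\circ\mu$ be a $\beta$-monomial. Write $\langle m\rangle$ for the span of $\mu(\beta^{-1}(m))$, so that $\langle m\rangle\langle m'\rangle\subseteq\langle mm'\rangle$. Property (X) for $\beta$ says that, for all $\sigma$ and $\tau$,

$$\text{the bilinear form }(X,Y)\mapsto\varphi(XY)\text{ has rank at most }1\text{ on }\langle\sigma\rangle\times\langle\tau\rangle.\tag{2}$$

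**Lemma 5.5.** *Let $(x,x')$ be a basic pair. Let $G$ be the group generated by $\mu(x)$ and $\mu(x')$, and let $\gamma=\mu(x)^{-1}\mu(x')$. There are an element $m$ and an idempotent $e$ such that $\mu(x),\mu(x')\in\langle m\rangle$ and $1_G,\gamma\in\langle e\rangle$.*

*Proof.* Apply Lemma 5.4 to $T=\{x,x'\}^+$. It gives $e$ and a subgroup $G'\subseteq\langle e\rangle$. In particular, $1_G\in\langle e\rangle$.

In the FO setting, $\gamma\in G=G'$. In the MSO setting, $\gamma^N\in G'$ for some $N\ge1$. Since $\gamma$ is nondegenerate, the map $\lambda\mapsto\lambda^N$ is injective on its nonzero eigenvalues, and its derivative does not vanish at them. By Hermite interpolation, $\gamma$ is a polynomial in $\gamma^N$ without constant term. This polynomial can be taken over $K$, because its coefficients solve a linear system over $K$. In both settings, $\gamma\in\langle e\rangle$.

Take $x_0\in T\cap\beta^{-1}(e)$ and put $m=\beta(xx_0)$. Then $me=m$, so $\langle m\rangle\langle e\rangle\subseteq\langle m\rangle$. It follows that $\mu(x)=\mu(xx_0)\mu(x_0)^{-1}$ and $\mu(x')=\mu(x)\gamma$ lie in $\langle m\rangle$. ∎

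*Proof of Proposition 5.2.* A *move* replaces a factor $x$ by $x'$, where $(x,x')$ is a basic pair. Two words are congruent exactly when a sequence of moves joins them.

We first prove (Z) for a single move from $pxq$ to $px'q$. By (2), the form $F(X,Y)=\varphi(\mu(p)XY\mu(q))$ has rank at most $1$ on $\langle m\rangle\times\langle e\rangle$, with $m,e$ as in Lemma 5.5. Hence

$$s(px'q)^2=F(\mu(x),\gamma)\,F(\mu(x'),1_G)=F(\mu(x),1_G)\,F(\mu(x'),\gamma).$$

As $F(\mu(x),1_G)=s(pxq)$, we see that $s(pxq)=0$ implies $s(px'q)=0$. The converse holds by symmetry. This proves (Z) for $\equiv$.

Next, suppose that $u,u'$ differ by one move, and that $v,v'$ differ by one move. By Lemma 5.5, $\mu(u)$ and $\mu(u')$ lie in a common space $\langle\sigma\rangle$, and $\mu(v)$ and $\mu(v')$ lie in a common space $\langle\tau\rangle$. So (X) follows from (2).

In general, take sequences of moves $u=u_0,\dots,u_n=u'$ and $v=v_0,\dots,v_\ell=v'$. By (Z), the numbers $s(u_iv_j)$ are either all zero or all nonzero. In the first case (X) is trivial. In the second, the quotient $s(u_{i+1}v_j)/s(u_iv_j)$ does not depend on $j$. Multiplying over $i$ gives (X). ∎

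## 6. Soundness of the Algorithm

We prove that (C1) and (C2) imply that $f$ is a sum of monomials. We keep the notation of Section 4.2. For the two lemmas below, fix an idempotent $e$ and write $T=T_e$ and $z=z_e$.

**Lemma 6.1.** *Assume (C1). All matrices $\mu(x)$ with $x\in T^k$ have the same rank. Moreover, $\mu(z)$ and the matrices $\mu(ztz)$, $t\in T$, lie in a common subgroup.*

*Proof.* By (Z), each diagonal entry is either identically zero or nowhere zero on $T$. Let $r$ be the number of entries of the second kind. Every matrix in $\mu(T)$ has rank at least $r$.

The $(r+1)$-th exterior powers of these matrices are simultaneously triangular with zero diagonal, and their size is at most $2^d=k$. So any product of $k$ of them is zero. Hence $\mu(x)$ has rank exactly $r$ for $x\in T^k$.

The words $z$, $z^2$ and $ztz$ all belong to $T^k$. Therefore $\mu(ztz)$ has the same image and kernel as $\mu(z)$, and these two spaces are complementary. ∎

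**Lemma 6.2.** *Assume (C1) and (C2). There are diagonal entries $\chi_1,\dots,\chi_q$ and matrices $P_1,\dots,P_q$ such that, for all $x,y\in T^k$ and $t\in T$,*

$$\mu(xty)=\sum_i\chi_i(t)\,\mu(x)P_i\,\mu(y).\tag{3}$$

*Proof.* Let $P_i$ be the projections onto the joint eigenspaces of the matrices $\mu(ztz)$ that have nonzero eigenvalues. By the Jordan–Hölder theorem, these eigenvalues are given by diagonal entries $\chi_i$ from (C1). Thus

$$\mu(ztz)=\sum_i\chi_i(ztz)P_i .$$

Inverses below are taken in the subgroup of Lemma 6.1. From $\mu(z)=\mu(z^4)\mu(z^3)^{-1}$, we get $\mu(z)=\sum_i\chi_i(z)P_i$.

We claim that every $x\in T^k$ satisfies

$$\mu(x)=\mu(xz)\,\mu(zxz)^{-1}\mu(zx).$$

Both sides vanish on $\ker\mu(x)$ and take their values in $\operatorname{im}\mu(x)$. They become equal when multiplied by $\mu(z)$ on the left and on the right. Since $\mu(zxz)$ and $\mu(x)$ have the same rank, $\mu(z)$ is injective on $\operatorname{im}\mu(x)$, and $\operatorname{im}\mu(z)+\ker\mu(x)$ is the whole space. The claim follows.

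Applying the claim to $x$ and to $y$, we obtain

$$\mu(xty)=\mu(x)\mu(z)\cdot\Bigl[\mu(zxz)^{-1}\mu(zxtyz)\,\mu(zyz)^{-1}\Bigr]\cdot\mu(z)\mu(y).$$

The $\chi_i$ are multiplicative on $T$, so the bracket equals $\sum_i\chi_i(t)\chi_i(z)^{-2}P_i$. This gives (3). ∎

Call a definable language $L$ *good* if each entry of $\mu$, restricted to $L$ and extended by zero, is a sum of monomials. Single words are good. Definable subsets of good languages are good, and hence so are finite unions of good languages.

Let $L_1,\dots,L_n$ be definable, and let $s_1,\dots,s_n$ be monomials. For $w\in L_1\cdots L_n$, take the factorization $w=w_1\cdots w_n$ with $w_i\in L_i$ whose tuple of lengths is lexicographically least. Its cut positions are definable. By the logical description of monomials, the map $w\mapsto s_1(w_1)\cdots s_n(w_n)$, extended by zero, is a monomial. This has two consequences.

- A product of good languages is good.
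- If $E\subseteq T_e$ is good, then $E^kT_eE^k$ is good. This follows from (3), since each $\chi_i$ extended by zero is a monomial by (C1).

Now define good languages by $N_0=A$ and

$$N_{h+1}=\bigcup_{1\le j\le 2k}N_h^{\,j}\ \cup\ \bigcup_{e=e^2}(N_h\cap T_e)^k\;T_e\;(N_h\cap T_e)^k .$$

Simon's theorem [Sim90] provides a bound $h$ such that every nonempty word has a factorization tree of height at most $h$ of the following kind. The leaves are letters. Each inner node either has two children, or has children that all have the same idempotent image under $\alpha$.

By induction on the height, every word with such a tree of height at most $h$ belongs to $N_h$. Hence $A^+$ is good, and so is $A^*$. In particular, $f$ is a sum of monomials.

## 7. Completeness of the Algorithm

It remains to prove that (C1) and (C2) are necessary. There is one obstacle. Optimality concerns monomials that are coefficients of $\mu$, whereas the terms of a sum representing $f$ need not be coefficients of $\mu$. The following lemma overcomes this for irreducible representations.

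**Lemma 7.1.** *Let $\rho$ be an irreducible representation whose coefficients are all sums of monomials. Then some nonzero coefficient of $\rho$ is a monomial.*

We also need a lemma that produces diagonal forms.

**Lemma 7.2.** *Let $\beta$ be admissible, let $e$ be idempotent, and let $T$ be a subsemigroup of $\beta^{-1}(e)$. Let $\pi$ be a matrix representation of $T$ whose entries are restrictions of sums of $\beta$-monomials. Assume that the algebra spanned by $\pi(T)$ has an identity.*

*Then $\pi$ is diagonalizable over $K$. Each nonzero diagonal entry is the restriction of a character of $\beta^{-1}(e)$ whose extension by zero is a $\beta$-monomial.*

We first use these lemmas to finish the proof of Proposition 4.6. Assume that $f$ is a sum of $\beta$-monomials. Since $\mu$ is minimal, every coefficient of $\mu$ is then a sum of $\beta$-monomials. Fix an idempotent $e$ of the optimal monoid $M$.

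**Condition (C1).** Let $\rho$ be a constituent of $\mu$. By Lemma 7.1, some nonzero coefficient of $\rho$ is a monomial. It is also a coefficient of $\mu$, so it is an $\alpha$-monomial by optimality. By Fact 2.2, all coefficients of $\rho$ are sums of $\alpha$-monomials.

Let $\pi$ be an irreducible constituent of the restriction of $\mu$ to $T_e$. It is a constituent of the restriction of some such $\rho$, so its entries are restrictions of sums of $\alpha$-monomials. If $\pi$ is zero, it has dimension one. Otherwise it spans a simple algebra, which has an identity. By Lemma 7.2, it again has dimension one, and its extension by zero is an $\alpha$-monomial. This is (C1).

**Condition (C2).** By Lemma 6.1, the semigroup $T=z_eT_ez_e$ is mapped into a subgroup. Apply Lemma 5.4 to $T$ and $\beta$, obtaining $T'$ and groups $G'\subseteq G$. The span of $\mu(T')$ contains $1_G$, so Lemma 7.2 shows that $G'$ is diagonalizable.

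Let $V$ be the common image of the elements of $G$, and let $U\subseteq V$ be a $G$-invariant subspace. There is a projection of $V$ onto $U$ that commutes with $G'$. Averaging it over the finitely many cosets of $G'$ gives a projection that commutes with $G$. Thus $G$ acts completely reducibly on $V$.

By (C1), all constituents of this action have dimension one, so it is diagonalizable. The elements of $G$ vanish on a common complement of $V$. This is (C2).

We now prove the two lemmas.

*Proof of Lemma 7.2.* Write the identity as a finite sum $\sum_xc_x\pi(x)$ with $x\in T$. Then $\pi(t)=\sum_{x,x'}c_xc_{x'}\pi(xtx')$ for all $t\in T$. Applying Lemma 4.2 with $\sigma=\tau=e$, we obtain

$$\pi(t)=\sum_j\chi_j(t)Q_j ,$$

where the $Q_j$ are fixed matrices and the $\chi_j$ are characters of the required form. After grouping terms, we may assume that the $\chi_j$ are distinct on $T$.

The identity $\pi(tt')=\pi(t)\pi(t')$ and Dedekind's lemma give $Q_j^2=Q_j$, and $Q_iQ_j=0$ for $i\ne j$. The conclusion follows. ∎

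*Proof of Lemma 7.1.* Choose an admissible $\beta$ such that all coefficients of $\rho$ are sums of $\beta$-monomials. We proceed in three steps.

**Step 1: restricting to a group.** Among the words on which $\rho$ is nonzero, choose $z_0$ such that $\beta(z_0)$ is minimal for $\le_J$. By Fact 2.2, there is a word $w_0$ with $\operatorname{tr}\rho(z_0w_0)\ne0$. In particular, $\rho(z_0w_0)$ is not nilpotent.

Let $z$ be a power of $z_0w_0$ such that $e=\beta(z)$ is idempotent, and let $H$ be the maximal subgroup at $e$. By minimality, for every word $w$,

$$\rho(zwz)\neq0\quad\Longrightarrow\quad\beta(zwz)\in H.\tag{4}$$

Fix a coefficient $g$ of $\rho$ with $g(z^4)\neq0$, and write it as a sum $\sum_js_j$ of $\beta$-monomials.

**Step 2: isolating a character.** For each $j$ and each $h\in H$, Lemma 4.2 gives a character $\chi_{j,h}$ of $\beta^{-1}(e)$ such that

$$s_j(ztxz)=s_j(zxz)\,\chi_{j,h}(t)\qquad\text{whenever }\beta(t)=e,\ \beta(x)=h.\tag{5}$$

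Let $\chi$ be one of these finitely many characters. By Dedekind's lemma, there are scalars $c_\ell$ and words $t_\ell\in\beta^{-1}(e)$ such that $\sum_\ell c_\ell\chi'(t_\ell)$ equals $1$ for $\chi'=\chi$, and equals $0$ for each of the other characters $\chi'$. Define a coefficient of $\rho$ by

$$g_\chi(w)=\sum_\ell c_\ell\;g(z\,t_\ell\,zwz\,z).$$

Let $h=\beta(zwz)$. If $h\notin H$, then $g_\chi(w)=0$ by (4). If $h\in H$, then (5) gives

$$g_\chi(w)=\sum_{j\,:\,\chi_{j,h}=\chi}s_j(z^2wz^2).\tag{6}$$

In particular, $\sum_\chi g_\chi(\varepsilon)=g(z^4)\ne0$. We fix $\chi$ such that $g_\chi\neq0$.

**Step 3: the remaining terms are proportional.** Fix $h\in H$, and choose words $p,q$ with $\beta(p)=h^{-1}$ and $\beta(q)=h$. Let $j$ satisfy $\chi_{j,h}=\chi$, and let $x\in\beta^{-1}(h)$.

Both $xp$ and $pq$ are mapped to $e$, so we can evaluate $s_j(zxpqz)$ in two ways. Removing the factor $xp$ by (5) gives $s_j(zqz)\chi(xp)$. Removing the factor $pq$ by Lemma 4.2 gives $\kappa_j\,s_j(zxz)$, where $\kappa_j\neq0$ does not depend on $x$. Therefore

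$$s_j(zxz)=\kappa_j^{-1}\,s_j(zqz)\,\chi(xp).$$

So, for a fixed $h$, all terms of (6) are scalar multiples of one function of $w$. Since $\beta(w)$ determines $h$, the series $g_\chi$ agrees on each class of $\beta$ with a scalar multiple of a single shift of some $s_j$. It is thus a $\beta$-monomial. ∎

This completes the proof of Theorem 3.3. Lemma 7.1 also yields a lower bound, and shows that the series $f_2$ of Example 3.2 is not definable.

**Proposition 7.3.** *Let $L\subseteq A^*$ be regular, let $b\notin A$, and let $f_L$ be the indicator function of $(Lb)^*$. Then $f_L$ is definable in wFO if and only if $L$ is star-free. The three problems in Item 1 of Theorem 3.3 are PSPACE-hard.*

*Proof.* We work in the FO setting. If $L$ is star-free, then $(Lb)^*$ is first-order definable, so $f_L$ is a monomial.

Conversely, assume that $f_L$ is definable in wFO and that $L\ne\emptyset$. Let $\mu$ be the minimal representation of $f_L$. For $w\in A^*$ and all words $p,q$, we have $f_L(pbwbq)=\mathbf 1_L(w)f_L(pbq)$. Hence $\mu(bwb)=\mathbf 1_L(w)\mu(b)$.

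For $w\in L$, the matrix $\mu(wb)$ is not nilpotent, so some constituent $\rho$ satisfies $\rho(b)\ne0$. By Proposition 4.4 and Lemma 7.1, $\rho$ has a nonzero coefficient $s$ that is a $\beta$-monomial, with $\beta$ aperiodic.

By Fact 2.2, $\rho(y)=0$ holds exactly when all shifts of $s$ vanish at $y$. By (Z), this depends only on $\beta(y)$. So $\beta$ recognizes $L=\{w\in A^*\mid\rho(bwb)\ne0\}$, and $L$ is star-free.

Thus, for $f_L$, each of the three properties is equivalent to star-freeness of $L$. This is PSPACE-hard for deterministic automata [CH91]. ∎

## 8. Conclusion

Over a number field, one can decide whether a rational series is definable in weighted first-order logic or in either of its two fragments, and whether it is polynomially or finitely ambiguous. All these questions are settled by one computable finite monoid, obtained by merging subgroups of matrices, followed by linear algebra on the preimages of its idempotents.

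Several questions remain. We give no upper bound on the complexity: the optimal morphism is found by exhaustive search, and we have not estimated its size. We also do not compute the least possible degree of ambiguity. Finally, our arguments use subtraction and division throughout. They do not answer the question of Droste and Gastin for weights in $\mathbb N$ or in the tropical semirings.

## References

- [BFLM20] C. Barloy, N. Fijalkow, N. Lhote, F. Mazowiecki. A robust class of linear recurrence sequences. *CSL*, 2020.
- [BLR24] Y. I. Benalioua, N. Lhote, P.-A. Reynier. Minimizing cost register automata over a field. *MFCS*, 2024.
- [BR11] J. Berstel, C. Reutenauer. *Noncommutative Rational Series with Applications*. Cambridge University Press, 2011.
- [BS21] J. Bell, D. Smertnig. Noncommutative rational Pólya series. *Selecta Math.* 27, 2021.
- [BS23] J. Bell, D. Smertnig. Computing the linear hull: deciding Deterministic? and Unambiguous? for weighted automata over fields. *LICS*, 2023.
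- [CDL23] T. Colcombet, G. Douéneau-Tabot, A. Lopez. $\mathbb Z$-polyregular functions. *LICS*, 2023.
- [CH91] S. Cho, D. T. Huynh. Finite-automaton aperiodicity is PSPACE-complete. *Theoret. Comput. Sci.* 88, 1991.
- [DG07] M. Droste, P. Gastin. Weighted automata and weighted logics. *Theoret. Comput. Sci.* 380, 2007.
- [DG19] M. Droste, P. Gastin. Aperiodic weighted automata and weighted first-order logic. *MFCS*, 2019.
- [FGL19] E. Filiot, O. Gauwin, N. Lhote. Logical and algebraic characterizations of rational transductions. *Log. Methods Comput. Sci.* 15(4), 2019.
- [Hen88] K. Henckell. Pointlike sets: the finest aperiodic cover of a finite semigroup. *J. Pure Appl. Algebra* 55, 1988.
- [JMP24] I. Jecker, F. Mazowiecki, D. Purser. Determinisation and unambiguisation of polynomially-ambiguous rational weighted automata. *LICS*, 2024.
- [KLMP04] I. Klimann, S. Lombardy, J. Mairesse, C. Prieur. Deciding unambiguity and sequentiality from a finitely ambiguous max-plus automaton. *Theoret. Comput. Sci.* 327, 2004.
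- [Kos23] P. Kostolányi. Polynomially ambiguous unary weighted automata over fields. *Theory Comput. Syst.* 67, 2023.
- [MP71] R. McNaughton, S. Papert. *Counter-Free Automata*. MIT Press, 1971.
- [MZ75] R. McNaughton, Y. Zalcstein. The Burnside problem for semigroups. *J. Algebra* 34, 1975.
- [PS24] A. Puch, D. Smertnig. Factoring through monomial representations: arithmetic characterizations and ambiguity of weighted automata. Preprint, 2024.
- [PZ16] T. Place, M. Zeitoun. Separating regular languages with first-order logic. *Log. Methods Comput. Sci.* 12(1:5), 2016.
- [RS91] C. Reutenauer, M.-P. Schützenberger. Minimization of rational word functions. *SIAM J. Comput.* 20, 1991.
- [Sch65] M.-P. Schützenberger. On finite monoids having only trivial subgroups. *Inform. Control* 8, 1965.
- [Sim90] I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.* 72, 1990.
- [Wil99] T. Wilke. Classifying discrete temporal properties. *STACS*, 1999.
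- [WS91] A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theoret. Comput. Sci.* 88, 1991.
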